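# Max-product matching in a near-linear number of rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayati, Shah and Sharma proved that max-product finds a unique maximum weight matching of $K_{n,n}$ within $\lceil 2nw^*/\epsilon\rceil$ iterations. We show that max-product with periodic reinforcement and warm restarts needs only $O(n\log n\,\log(nw^*/\epsilon))$ rounds. The algorithm is deterministic and does not need a unique optimum. Some modification is unavoidable: we show that the original bound is asymptotically exact for the original algorithm, including its constant. We also determine the smoothed complexity of the original algorithm and prove a near-linear bound for it on uniformly random weights.

## 1. Previous and new results

Call the two sides of a bipartite graph *rows* and *columns*. Let OPT be the largest weight of a perfect matching, and let $w^*=\max|w_{ij}|$. Let $\epsilon$ be the difference between OPT and the largest weight of a non-optimal perfect matching.

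In scalar form, the max-product algorithm of [1] on $K_{n,n}$ is
$$m^0_{x\to z}=w_{xz},\qquad m^k_{x\to z}=w_{xz}-\max_{v\ne z}m^{k-1}_{v\to x}.\tag{1}$$
At iteration $k$, row $i$ chooses the column $j$ that maximizes $m^k_{j\to i}$. When the optimum is unique, let $T$ be the first iteration from which every row's choice is always unique and correct.

### Best previous results

- **Upper bounds.** The main theorem of [1] is $T\le\lceil 2nw^*/\epsilon\rceil$. It was extended to general graphs with a tight linear relaxation [2, 3] and to min-cost flow [4]. All these bounds need a unique optimum, and all are pseudo-polynomial.
- **Modified algorithms.** Gamarnik, Shah and Wei [4] removed uniqueness with a randomized approximation scheme built on max-product. Its running time is polynomial in the inverse accuracy, so it does not give exact solutions in polynomial time.
- **Lower bounds.** Holldack [5] showed that the bound of [1] is tight up to a factor of four.
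- **Random weights.** For independent weights in $[0,1]$ with densities at most $\phi$, Brunsch, Cornelissen, Manthey and Röglin [6] proved $\Pr(T\ge t)=O(n^3\phi/t)$ on $K_{n,n}$. They gave instances with tail $\Omega(n\phi/t)$. Salez and Shah [7] showed that, for i.i.d. weights, a bounded number of iterations gets all but a small fraction of the rows right. Their result does not bound $T$.

### New results

Write $H_n=1+\frac12+\dots+\frac1n$ and $L=\lceil\log_2n\rceil+1$.

**Theorem 1 (main theorem).** Let $G$ be a bipartite graph with $n$ rows, $n$ columns and a perfect matching, in which every row has degree at least 2. Let the weights lie in an interval of length $R>0$. Then phase $q$ of reinforced max-product (Section 2) outputs a perfect matching of weight at least $\mathrm{OPT}-nR\,2^{-q}$. Each phase takes at most

- $28nH_n$ rounds with the adaptive schedule;
- $26nL^2$ rounds with the fixed schedule, which uses no global information except $n$ and $R$.

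In particular, whether or not the optimum is unique, the adaptive schedule outputs a maximum weight perfect matching within
$$28\,nH_n\log_2\frac{4nw^*}{\epsilon}$$
rounds, and all its later outputs are optimal too.

A round costs $O(|E(G)|)$ arithmetic operations, like an iteration of (1). The dependence on $w^*/\epsilon$ thus improves exponentially. The bound is asymptotically below that of [1] as soon as $w^*/\epsilon\gg\log^2n$. To our knowledge it is the first polynomial bound for a max-product algorithm that solves every assignment instance exactly. The comparison is with max-product algorithms; faster centralized algorithms are known, for example [9].

The next two theorems concern the unmodified algorithm (1).

**Theorem 2.** For all $n\ge2$, $w^*>0$ and $0<\epsilon\le 2w^*/(n-1)$, there is an instance on $K_{n,n}$ with these parameters and a unique optimum for which
$$T\ge \frac{2(n-1)w^*}{\epsilon}-2n .$$

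**Theorem 3.** Let the weights of $K_{n,n}$ be independent, with values in $[0,1]$ and densities at most $\phi$.

(a) For all $t>0$, $\Pr(T>t)\le n^2\phi/t$.

(b) There is an absolute constant $c>0$ such that, for all large $n$ and all $\phi\ge26$, some choice of densities gives $\Pr(T>n^2\phi/3)\ge c$.

(c) If the weights are uniform on $[0,1]$, then $\Pr(T>t)=O(n\log^2n/t+n^{-2})$.

Theorem 2 closes the factor-four gap in [5]. Parts (a) and (b) show that the best tail bound of the form $A/t$ has $A=\Theta(n^2\phi)$, where [6] left a gap from $n\phi$ to $n^3\phi$. Part (c) lowers the typical bound for exact convergence on uniform weights from $O(n^3)$ to $O(n\log^2n)$.

### Ideas from earlier work

Reinforcement is a known heuristic for belief propagation [12]. The link between max-product and auctions appears in [1]. Scaling with inherited prices comes from Bertsekas's auction [8] and from Gabow and Tarjan [9]. Spending $O(n/f)$ rounds on an augmentation when $f$ rows are unmatched follows the unweighted arguments of [10, 11]. The main new ingredient is Lemma 3.

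## 2. Reinforced max-product

The algorithm keeps working weights $u_{ij}$, messages on the edges, and a partial matching $M$. All maxima range over neighbours in $G$. The *price* of column $j$ is
$$p_j=\max\{0,\ \max_i m_{i\to j}\}.$$

**A round** updates all column messages and then all row messages:
$$m_{j\to i}\leftarrow u_{ij}-\max\{0,\ \max_{k\ne i}m_{k\to j}\},\qquad 
m_{i\to j}\leftarrow u_{ij}-\max_{l\ne j}m_{l\to i}.\tag{2}$$
Each row $i$ then *points* to a column maximizing $m_{j\to i}$. Each column $j$ that is pointed to selects, among the rows pointing to it, one maximizing $m_{i\to j}$. The selected pairs form the new $M$.

Equations (2) are the max-product equations for the constraints "each row exactly once, each column at most once". These constraints describe exactly the perfect matchings. The column update is the one used in [3].

**An epoch** with parameters $\beta>0$ and $h\ge1$ adds $\beta$ to $u_{ij}$ for every $ij\in M$ and then runs $2h$ rounds. A column becomes *slow* at the end of the first round of the epoch in which its price rises by less than $\beta$.

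**Ties** are broken by three local rules, and otherwise arbitrarily.

1. A matched row prefers its mate.
2. A column prefers any other row to its mate.
3. An unmatched row prefers the column that became slow earliest in the current epoch. Columns that are not yet slow come last.

**A phase** receives column offsets $y$ and a number $\Delta>0$. It sets $u_{ij}=w_{ij}-y_j$, $M=\emptyset$ and all $m_{i\to j}=0$. It then follows one of two schedules.

- *Adaptive.* While there are $f>0$ unmatched rows, run an epoch with
$$\beta=\frac{\Delta}{4nH_nf},\qquad h=\lceil 6n/f\rceil .$$
On $K_{n,n}$, every vertex can learn $f$ by an exchange of single bits.
- *Fixed.* For $g=2^{L-1},\dots,4,2,1$, run $g$ epochs with
$$\beta=\frac{\Delta}{2nLg},\qquad h=\lceil 12nL/g\rceil .$$

The phase outputs $M$ and passes $y+p$ and $\Delta/2$ to the next phase. The first phase has $y=0$ and $\Delta=nR$.

## 3. Proof of Theorem 1

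### 3.1 Prices and a potential

Let $\pi_i=\max_j(u_{ij}-p_j)$. A column attaining this maximum is *best* for row $i$.

**Lemma 1.** The following hold between the rounds of a phase.

(a) Unmatched columns have price 0, and $p_j=m_{i\to j}$ for $ij\in M$.

(b) The mate of a matched row is best for that row.

In a round that starts with prices $p$, each matched row points to its mate. Each unmatched row points to a best column, chosen by tie rule 3. A row $i$ pointing to $j$ sends it the *bid*
$$m_{i\to j}=u_{ij}-\max_{l\ne j}(u_{il}-p_l)\ \ge\ p_j .\tag{3}$$
The new price of a column that receives bids is the largest bid. In particular, prices never fall and matched columns stay matched.

*Proof.* Statements (a) and (b) hold initially and are preserved by reinforcement. Assume that they hold at the start of a round.

By (a), the column update gives $m_{j\to i}=u_{ij}-p_j$ for $ij\notin M$, and $m_{j\to i}\ge u_{ij}-p_j$ for $ij\in M$. Together with (b) and tie rule 1, this gives the stated pointers and (3).

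If $i$ points to $j$ and $l\neq j$, then
$$m_{i\to l}\le u_{il}-m_{j\to i}\le u_{il}-(u_{ij}-p_j)\le p_l .$$
So bids are at least the old price, and all other row messages are at most the old price. A column that receives no bid is unmatched and keeps price 0. This proves the claim about the new prices $p'$, and it proves (a).

Finally, if $i$ wins $j$, then
$$u_{ij}-p'_j=\max_{l\ne j}(u_{il}-p_l)\ge\max_{l\ne j}(u_{il}-p'_l),$$
which is (b). ∎

Define the potential
$$\Phi=\sum_jp_j+\sum_i\pi_i .$$
Then $\Phi\ge u(N)$ for every perfect matching $N$. If $M$ is perfect, then $\Phi=u(M)$ by Lemma 1(b).

**Lemma 2.** Reinforcing by $\beta$ raises $\Phi$ by at most $n\beta$. In a round, $\Phi$ falls by exactly the total decrease of $\pi_i$ over the rows $i$ that are unmatched after the round. In particular, a round never raises $\Phi$.

*Proof.* The first claim is immediate. If $ij\in M$ after a round, then $j$ is best for $i$ both before and after the round. So $\pi_i+p_j=u_{ij}$ at both times. Unmatched columns keep price 0, and no $\pi_i$ increases. ∎

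### 3.2 Every epoch makes progress

**Lemma 3.** Suppose that an epoch with parameters $\beta,h$ starts with $f\ge1$ unmatched rows. Then either $|M|$ increases, or $\Phi$ falls by at least $fh\beta$ during the rounds of the epoch.

The idea is as follows. Every slow column is linked to an unmatched column by a chain of columns that became slow earlier. An unmatched row that reaches a slow column starts a cascade of displacements, which ends in an augmentation. If this does not happen, every unmatched row loses $\beta$ in each of the first $h$ rounds.

*Proof.* Suppose that $|M|$ does not increase. Then the set $F$ of unmatched columns is fixed, and no row points to $F$ during the epoch.

Let $p^s$ denote the prices after round $s$ of the epoch. Let $\rho(j)$ be the round in which $j$ becomes slow, or $\infty$ if there is none. After reinforcement, the mate of a matched column $j$ bids at least $p_j^0+\beta$ in round 1. Hence $\rho(j)=1$ if and only if $j\in F$.

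Consider a column $j$ with $2\le r=\rho(j)<\infty$. Let $o(j)$ be its mate after round $r-1$, and put
$$A_j^t=\max_{l\ne j}\,(u_{o(j)l}-p_l^t).$$
This is nonincreasing in $t$. Let $\tau(j)$ attain the maximum at $t=r-1$.

Row $o(j)$ wins $j$ in round $r-1$ and bids for it again in round $r$. By (3),
$$p_j^{r-1}=u_{o(j)j}-A_j^{r-2},\qquad p_j^r\ge u_{o(j)j}-A_j^{r-1}.$$
Therefore
$$p^{r-1}_{\tau(j)}-p^{r-2}_{\tau(j)}\le A_j^{r-2}-A_j^{r-1}\le p_j^r-p_j^{r-1}<\beta ,$$
and so
$$\rho(\tau(j))\le\rho(j)-1.\tag{4}$$

A *takeover* is a change of the mate of a column $j$ in a round $s\ge\rho(j)$. Its *level* is $\rho(j)$, which is at least 2. Let $\theta_s$ be the least level of a takeover in rounds $1,\dots,s$, or $\infty$ if there is none. In the three claims below, $1\le s<2h$.

**Claim A.** *If $\rho(j)\le s$ and $\rho(j)<\theta_s$, then $p_j^t$ is constant for $\rho(j)\le t\le s$. If also $j\notin F$, then its mate bids exactly $p^s_j$ in round $s+1$.*

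We use induction on $r=\rho(j)$. For $r=1$ the price is always 0.

Let $r\ge2$. There has been no takeover of $j$, so its mate is $o(j)$ after each of the rounds $r-1,\dots,s$. By (4) and induction, the price of $\tau(j)$ is constant for $r-1\le t\le s$. No price falls, so $A_j^t$ is constant on that range too. Thus $o(j)$ makes the same bid in rounds $r,\dots,s+1$, and it wins in rounds $r,\dots,s$. This proves the claim.

**Claim B.** *Suppose that after round $s$ an unmatched row has a best column $j$ with $\rho(j)\le s$. Then $\theta_{s+1}\le\rho(j)$.*

By tie rule 3, in round $s+1$ the row points to a column $l$ with $\rho(l)\le\rho(j)$. We know that $l\notin F$. If $\theta_s\le\rho(l)$, we are done.

Otherwise, by Claim A, the mate of $l$ bids exactly $p_l^s$. The unmatched row bids at least $p_l^s$. By tie rule 2 the mate loses $l$. This is a takeover of level $\rho(l)$.

**Claim C.** *If $\theta_s<\theta_{s-1}$, then $\theta_{s+1}<\theta_s$.*

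Let $j$ be a column taken over in round $s$ at level $r=\theta_s$. This is the first takeover of $j$, so the displaced row is $o(j)$. That row is unmatched after round $s$.

By (4) and Claim A, the price of $\tau(j)$ is constant for $r-1\le t\le s$. Hence
$$A_j^{s-1}=A_j^s=u_{o(j)\tau(j)}-p^s_{\tau(j)} .$$
The losing bid $u_{o(j)j}-A_j^{s-1}$ is at most $p_j^s$, so $u_{o(j)j}-p_j^s\le A_j^s$. Thus $\tau(j)$ is best for $o(j)$ after round $s$. Claim B and (4) give $\theta_{s+1}\le r-1$.

**Conclusion.** Suppose that $\theta_{h+1}\le h$. By Claim C, once $\theta_s$ is finite it decreases in every round. Then $\theta_{2h}\le1$, which is impossible. Hence $\theta_{h+1}>h$.

Now let $s\le h$, let row $i$ be unmatched after round $s$, and let $j$ be best for $i$ at that time. Claim B forces $\rho(j)>s$. So $p_j^s-p_j^{s-1}\ge\beta$, and
$$\pi_i^{s-1}\ge u_{ij}-p_j^{s-1}\ge\pi_i^s+\beta .$$
There are $f$ such rows after each of the first $h$ rounds. Lemma 2 completes the proof. ∎

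### 3.3 Every phase halves the duality gap

Let
$$Z(y)=\sum_jy_j+\sum_i\max_j(w_{ij}-y_j).$$
Then $Z(y)\ge\mathrm{OPT}$ for every $y$, and $Z(0)\le\mathrm{OPT}+nR$.

Consider a phase that starts with $Z(y)\le\mathrm{OPT}+\Delta$. Initially $\Phi=Z(y)-\sum_jy_j$. Since $u_{ij}\ge w_{ij}-y_j$ throughout, we always have $\Phi\ge\mathrm{OPT}-\sum_jy_j$.

Let $B$ be the sum of the values $\beta$ used so far. By Lemma 2,
$$\text{the total fall of }\Phi\text{ during rounds is at most }\Delta+nB.\tag{5}$$
Call an epoch *stalled* if it does not increase $|M|$. We show that both schedules end with $M$ perfect and $B\le\Delta/(2n)$.

*Adaptive schedule.* Write $B=B_0+B_1$, where $B_0$ comes from the stalled epochs. The other epochs start with distinct values of $f$, so $B_1\le\Delta/(4n)$.

By Lemma 3, the rounds of a stalled epoch lower $\Phi$ by at least $6n\beta$. So after every epoch, (5) gives
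$$6nB_0\le\Delta+nB_0+\Delta/4,$$
that is, $B_0\le\Delta/(4n)$. Hence $B\le\Delta/(2n)$.

An epoch has $2\lceil6n/f\rceil\le14n/f=56n^2H_n\beta/\Delta$ rounds. The phase therefore ends, with $M$ perfect, within $28nH_n$ rounds.

*Fixed schedule.* Here $B=\Delta/(2n)$ at the end, so by (5) the total fall is at most $3\Delta/2$.

Suppose that stage $g$ starts with $f\le g$ and ends with $f>g/2$. Then more than $g/2$ of its epochs are stalled. By Lemma 3, each of them causes a fall of more than
$$\frac g2\cdot\frac{12nL}{g}\cdot\frac{\Delta}{2nLg}=\frac{3\Delta}{g}.$$
The total exceeds $3\Delta/2$, a contradiction.

By induction, stage $g$ ends with $f\le g/2$. So the last stage ends with $f=0$. The number of rounds is at most $\sum_g(24nL+2g)\le24nL^2+8n\le26nL^2$.

*End of the phase.* For either schedule, $\Phi=u(M)\le w(M)-\sum_jy_j+nB$. Therefore
$$\mathrm{OPT}\le Z(y+p)\le\Phi+\sum_jy_j\le w(M)+\frac\Delta2\le\mathrm{OPT}+\frac\Delta2 .$$
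This gives $w(M)\ge\mathrm{OPT}-\Delta/2$. It also gives the hypothesis for the next phase.

By induction, the output of phase $q$ is within $nR2^{-q}$ of OPT. It is therefore optimal once $q>\log_2(nR/\epsilon)$. Taking $R=2w^*$ proves Theorem 1. ∎

The same speed-up holds in the non-bipartite setting of [3].

**Corollary.** Let $H$ be any graph on $n$ vertices, with integer weights of absolute value at most $W\ge1$. Suppose that the program
$$\max\Big\{w\cdot x:\ x\ge0,\ \sum_{e\ni v}x_e\le1\text{ for all }v\Big\}$$
has a unique optimum $x^*$, and that $x^*$ is integral. Then the fixed schedule, run on a bipartite double of $H$, finds $x^*$ in $O(n\log^2n\,\log(nW))$ rounds.

*Proof.* Delete isolated vertices, and give each remaining vertex a row and a column. For each edge $ij$ of $H$, join row $i$ to column $j$ and row $j$ to column $i$, both with weight $w_{ij}$. Add the diagonal edges with weight 0.

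A perfect matching $X$ of this graph gives a feasible point $x_{ij}=(X_{ij}+X_{ji})/2$ of half its weight. The point $x^*$ arises in this way, so every optimal $X$ gives $x^*$. Apply Theorem 1, using $\epsilon\ge1$. ∎

## 4. The original algorithm in the worst case

From now on the messages are those of (1), on $K_{n,n}$.

Fix any perfect matching $N$. A walk is *alternating* if its edges lie alternately in and outside $N$. Its *cost* is the weight of its edges in $N$ minus the weight of its other edges, counted with multiplicity. The next lemma is a form of the computation-tree argument of [1].

**Lemma 4.** Let $ij\in N$ and $j'\ne j$. Then $m^k_{j\to i}-m^k_{j'\to i}$ is at least the total cost of some two alternating walks, each with $k+1$ edges. Both start at row $i$, one along $ij$ and the other along $ij'$.

*Proof.* Put $d^k_{xz}=m^k_{z\to x}$ if $xz\in N$, and $d^k_{xz}=-m^k_{z\to x}$ otherwise. By (1):

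- if $xz\in N$, then $d^k_{xz}=w_{xz}+\min_{v\ne x}d^{k-1}_{zv}$;
- if $xz\notin N$ and $v$ is the mate of $z$, then $d^k_{xz}\ge-w_{xz}+d^{k-1}_{zv}$.

By induction, $d^k_{xz}$ is at least the cost of some alternating walk with $k+1$ edges that begins $x,z$. Add the bounds for $d^k_{ij}$ and $d^k_{ij'}$. ∎

**Proof of Theorem 2.** Let $\eta=\epsilon/(2w^*)\le1/(n-1)$, and let $a=1-(1+\eta)/n\in[0,1)$. Set
$$w_{ii}=a\quad(1\le i\le n),\qquad w_{i,i+1}=1\quad(1\le i<n),$$
and let all other weights be 0.

The cyclic shift has weight $n-1$, and the identity has weight $n-1-\eta$. Any other permutation uses an entry below the diagonal, and at most $n-2$ entries equal to 1. Its weight is therefore at most $n-2+a\le n-1-\eta$. So the cyclic shift is the unique optimum, with gap $\eta$.

Apply Lemma 4 to row $n$, with $N$ the identity and $k=2qn$. Together the two walks have $k+1$ edges in $N$ and $k+1$ edges outside $N$.

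Along one walk, every edge of weight 1 raises the index by one. Along the other, every such edge lowers it by one. So in either walk, any $n$ consecutive edges outside $N$ include one of weight 0.

The walk that starts in $N$ has $qn$ edges outside $N$. The other walk starts with an edge of weight 0 and has $qn$ further edges outside $N$. Hence at least $2q+1$ of the edges outside $N$ have weight 0. The total cost is at least
$$(k+1)a-(k+1)+(2q+1)=\frac{n-1-(k+1)\eta}{n}.$$

Thus row $n$ strictly prefers the wrong column $n$ whenever $k$ is a multiple of $2n$ and $k+1<(n-1)/\eta$. It follows that $T\ge(n-1)/\eta-2n$.

Finally, replace each weight $w$ by $w^*(2w-1)$. A positive affine change of all weights changes no decision of (1). The new instance has parameters $w^*$ and $\epsilon$. ∎

## 5. The original algorithm on random weights

Let $N$ be the optimal matching, which is unique almost surely. Define the gap per changed edge,
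$$\mu=\min_{N'\ne N}\frac{w(N)-w(N')}{|N\setminus N'|}.$$
Then $N$ is still optimal for the weights $w-\mu\mathbf 1_N$. By linear programming duality, there are vertex potentials $y$ with
$$y_x+y_z\ge w_{xz}\quad(xz\notin N),\qquad y_x+y_z=w_{xz}-\mu\quad(xz\in N).$$

Let $D$ be the largest difference between two potentials on the same side. The two walks of Lemma 4 join into one alternating walk of even length. The potentials telescope along it, so its cost is at least $(k+1)\mu-D$. Hence
$$T\le D/\mu.\tag{6}$$
Bounds of this type appear in [2, 3].

If $x\ne x'$ lie on the same side and $z$ is the mate of $x'$, then
$$y_{x'}-y_x\le w_{x'z}-w_{xz}\le1-w_{xz}.\tag{7}$$
In particular, $D\le1$.

### 5.1 Proof of Theorem 3(a)

The usual isolation lemma [13], applied to $\epsilon$ and combined with $\mu\ge\epsilon/n$, loses a factor of $n$. The following version avoids that loss.

**Lemma 5.** $\Pr(\mu<\delta)\le n^2\phi\delta$.

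*Proof.* Fix an order on the edges. For an edge $e$, let $N_e$ be the best perfect matching containing $e$. It is almost surely unique, and it depends only on the weights of the other edges.

Subtract $\delta$ from the edges of $N_e$ that precede $e$. In this modified instance, the values of $w_e$ for which $N_e$ is optimal form a half-line $[t_e,\infty)$, possibly empty. The threshold $t_e$ depends only on the other weights. So
$$\Pr(t_e\le w_e<t_e+\delta)\le\phi\delta.$$

Suppose that $\mu<\delta$. Then $N$ is not optimal for $w-\delta\mathbf 1_N$. Subtract $\delta$ from the edges of $N$ one at a time, in order, and let $e$ be the edge at which $N$ first stops being optimal. Then $N=N_e$ and $t_e\le w_e<t_e+\delta$. A union bound over $e$ finishes the proof. ∎

By (6), $\Pr(T>t)\le\Pr(\mu<1/t)\le n^2\phi/t$. ∎

### 5.2 Proof of Theorem 3(c)

Let $n$ be large and let $\lambda=8\ln n/n$. Call an edge *good* if its weight is at least $1-\lambda$. Consider the event that a good edge joins every two sets on opposite sides whose sizes are either

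- $s$ and $n-2s+1$, for some $1\le s\le n/4$; or
- both at least $n/4$.

By a union bound, this event fails with probability at most
$$2\sum_{s\ge1}n^{3s-1}e^{-\lambda sn/2}+4^ne^{-\lambda n^2/16}=O(n^{-2}).$$

Suppose that it holds. Sort the potentials on one side as $y_{(1)}\ge\dots\ge y_{(n)}$. For $s\le n/4$, take a good edge between the mates of the top $s$ vertices and the bottom $n-2s+1$ vertices. Then (7) gives
$$y_{(s)}-y_{(2s)}\le\lambda.$$
In the same way, $y_{(n-2s+1)}-y_{(n-s+1)}\le\lambda$. For the least power of two $s_0>n/4$, we also get $y_{(s_0)}-y_{(n-s_0+1)}\le\lambda$.

Adding these inequalities over powers of two gives $D\le2\lambda\log_2n$. By (6) and Lemma 5,
$$\Pr(T>t)\le\frac{16\,n\ln n\,\log_2n}{t}+O(n^{-2}).\qquad∎$$

### 5.3 Proof of Theorem 3(b)

We use Karp's theorem [14]: for i.i.d. uniform $[0,1]$ costs, the expected cost of an optimal assignment is at most 2.

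**Lemma 6.** For an $s\times s$ matrix of i.i.d. uniform $[0,1]$ weights,
$$\Pr\Big(\mu\le\frac1{16s^2}\Big)\ge\frac1{256}-O(1/s).$$

*Proof.* Work with the costs $1-w$, and put $\delta=1/(16s^2)$. Let $g(z)$ be the probability that a given edge lies in $N$ when its cost is $z$. Then $g$ is nonincreasing,
$$\int_0^1g(z)\,dz=\frac1s,\qquad \int_0^1zg(z)\,dz\le\frac2{s^2}.$$
Hence $1/(2s)\le\int_0^{4/s}g\le\delta+4g(\delta)/s$, which gives $g(\delta)\ge1/8-O(1/s)$.

Let $\mathcal A$ be the event that some edge of $N$ costs less than $\delta$. For each edge $e$, consider the event that

- $e$ costs less than $\delta$;
- all other edges cost more than $\delta$; and
- $e$ would be in the optimum if its cost were $\delta$.

These $s^2$ events are disjoint and contained in $\mathcal A$. So
$$\Pr(\mathcal A)\ge s^2\delta\,\big(g(\delta)-s^2\delta\big)\ge\frac1{256}-O(1/s).$$

Let $\mathcal B$ be the event that some edge of $N$ costs more than $1-\delta$. Then $\Pr(\mathcal B)\le s^2\delta\,g(1-\delta)=O(1/s)$.

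On the set $\{\mu>\delta\}\setminus\mathcal B$, add $\delta$ to every cost in $N$. The matching $N$ remains the unique optimum, so this map is injective and preserves volume. Its image lies in the unit cube and avoids $\mathcal A$. Thus $\Pr(\mu>\delta)\le1-\Pr(\mathcal A)+\Pr(\mathcal B)$. ∎

**The instance.** Put $\sigma=1/\phi$ and $s=\lfloor(n-1)/4\rfloor$. Take four square diagonal blocks, each of size at least $s$ and of total size $n-1$. Add one extra row and one extra column. The *heavy* edges are

- the edges inside the blocks;
- the edges from the extra row to blocks 1 and 2;
- the edges from the extra column to blocks 3 and 4.

Heavy weights are uniform on $[1-\sigma,1]$. All other edges are *light*, with weights uniform on $[0,\sigma]$. The heavy edges contain no perfect matching, so $N$ uses a light edge.

Let $\lambda=\sigma/(16s^2)$. By Lemma 6, for large $n$, with probability at least $300^{-4}$ every block $b$ has its own parameter $\mu_b\le\lambda$. Assume this from now on.

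**Prices that make every row nearly indifferent.** We construct $P_j\in[-2\sigma,3\sigma]$ such that, in every row, the two largest values of $w_{ij}-P_j$ differ by at most $\lambda$.

In block $b$, relabel so that the block's optimum is the identity. Give each arc $i\to j$ with $i\ne j$ the length $w_{ii}-w_{ij}-\mu_b$. No cycle is negative, and some cycle has length zero. Let $P_i$ be the distance from $i$ to a fixed vertex of that cycle. Then every $i$ in the block satisfies
$$w_{ii}-P_i=\mu_b+\max_{j\ne i}(w_{ij}-P_j),$$
where the maximum is over the block. In particular $P_i-P_j\le\sigma$, so we may translate the prices of each block into $[0,\sigma]$.

Next translate the prices of block 2 by at most $2\sigma$, so that the extra row has equal best values in blocks 1 and 2. Give the extra column the price $2\sigma$. Its values are then no larger than those inside blocks 3 and 4.

Heavy edges now have value at least $1-4\sigma$, and light edges have value at most $3\sigma$. So $P$ has the required property. By symmetry, there are row prices in $[-2\sigma,3\sigma]$ with the same property for every column.

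**The messages move slowly.** Put $a^k_{x\to z}=w_{xz}-m^k_{x\to z}$. Suppose that $a^k_{j\to i}\le P_j+\zeta$ for all columns $j$ and rows $i$. Then
$$a^{k+1}_{i\to j}\ge\max_{l\ne j}(w_{il}-P_l)-\zeta\ge w_{ij}-P_j-\lambda-\zeta ,$$
and hence $a^{k+2}_{j\to i}\le P_j+\zeta+\lambda$. The same holds with rows and columns exchanged.

Since $a^0=0$ and $a^1\le1$, for even $k\ge2$ we obtain
$$a^k_{j\to i}\le5\sigma+k\lambda/2,\qquad a^{k-1}_{i\to j}\le1+5\sigma+k\lambda/2 .$$
Every column has at least two heavy edges. So the second bound gives $a^k_{j\to i}\ge-6\sigma-k\lambda/2$.

Thus $m^k_{j\to i}\ge1-6\sigma-k\lambda/2$ on heavy edges, and $m^k_{j\to i}\le7\sigma+k\lambda/2$ on light edges. Since $13\sigma\le1/2$, every row chooses a heavy edge at every even $k$ with $2\le k<1/(2\lambda)=8s^2\phi$.

But $N$ uses a light edge. Hence $T\ge8s^2\phi-1>n^2\phi/3$ for large $n$. ∎

## References

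1. M. Bayati, D. Shah, M. Sharma. Maximum weight matching via max-product belief propagation. arXiv:cs/0508101. Journal version in *IEEE Trans. Inform. Theory* 54 (2008).
2. M. Bayati, C. Borgs, J. Chayes, R. Zecchina. Belief propagation for weighted b-matchings on arbitrary graphs and its relation to linear programs with integer solutions. arXiv:0709.1190.
3. S. Sanghavi, D. Malioutov, A. Willsky. Belief propagation and LP relaxation for weighted matching in general graphs. *IEEE Trans. Inform. Theory* 57 (2011).
4. D. Gamarnik, D. Shah, Y. Wei. Belief propagation for min-cost network flow: convergence and correctness. *Operations Research* 60 (2012). arXiv:1004.1586.
5. M. Holldack. Max-product for maximum weight matching – revisited. arXiv:1805.06282.
6. T. Brunsch, K. Cornelissen, B. Manthey, H. Röglin. Smoothed analysis of belief propagation for minimum-cost flow and matching. arXiv:1211.3299.
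7. J. Salez, D. Shah. Belief propagation: an asymptotically optimal algorithm for the random assignment problem. *Math. Oper. Res.* 34 (2009).
8. D. Bertsekas. The auction algorithm: a distributed relaxation method for the assignment problem. *Ann. Oper. Res.* 14 (1988).
9. H. Gabow, R. Tarjan. Faster scaling algorithms for network problems. *SIAM J. Comput.* 18 (1989).
10. J. Hopcroft, R. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. *SIAM J. Comput.* 2 (1973).
11. M. Ahmadi, F. Kuhn, R. Oshman. Distributed approximate maximum matching in the CONGEST model. DISC 2018.
12. A. Braunstein, R. Zecchina. Learning by message passing in networks of discrete synapses. *Phys. Rev. Lett.* 96 (2006).
13. R. Beier, B. Vöcking. Typical properties of winners and losers in discrete optimization. *SIAM J. Comput.* 35 (2006).
14. R. Karp. An upper bound on the expected cost of an optimal assignment. In *Discrete Algorithms and Complexity*, Academic Press, 1987.
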